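\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{problem}[thm]{Problem}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\HH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title{Unsplittable infinite-fold coverings by convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A family of sets is an {\em infinite-fold covering} of $X$ if each point of $X$ lies in infinitely many of them. Elekes, M\'atrai and Soukup asked whether every infinite-fold covering of the plane by translates of a compact convex set splits into two coverings, and they asked the same about balls and cubes in $\R^d$. We show that the answer is negative already for the closed unit disk, and we determine all convex bodies for which it is positive. In the plane, these are the bodies whose antipodal pairs of extreme points can all be met by one finite set. In dimension $d\ge 3$, there are none. The counterexamples come from continuing the recursion of Pach and P\'alv\"olgyi through infinitely many scales. They also show that for every bounded open convex set in $\R^d$, $d\ge3$, and every finite $m$, there is an unsplittable $m$-fold covering of space by its translates.
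\end{abstract}

\section{Introduction}

A family of subsets of $\R^d$ is an {\em $m$-fold covering} of a set $X$ if each point of $X$ lies in at least $m$ of its members, and an {\em infinite-fold covering} if each point lies in infinitely many. It {\em splits} if it can be partitioned into two families that both cover $X$. A {\em convex body} is a compact convex set with nonempty interior.

\smallskip

The question whether thick coverings by translates of a convex set must split was raised by Pach~\cite{P80} in 1980. For each open convex polygon there is an $m$ such that all $m$-fold coverings of the plane by its translates split \cite{P86,TT07,PT10}. There is no such $m$ for the unit ball \cite{MP86} or for polytopes \cite{P10} in dimension at least three. Pach and P\'alv\"olgyi~\cite{PP} proved that there is none for the open unit disk either. See \cite{survey} for a recent survey.

\smallskip

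These counterexamples do not decide what happens at infinite multiplicity. In fact, every infinite-fold covering of $\R^d$ by {\em open} sets splits: for $n=1,2,\ldots$, cover the ball of radius $n$ about the origin by finitely many members not used before, and put them in the first or second class according to the parity of $n$. This argument is not available for closed sets. At the end of their study of infinite-fold coverings, Elekes, M\'atrai and Soukup posed the following questions.

\begin{problem}[Elekes, M\'atrai, Soukup \cite{EMS}]\label{prob}
Does every infinite-fold covering of the plane by translates of one compact convex set split? Does every infinite-fold covering of $\R^d$ by translates of the unit ball, or by translates or homothets of the unit cube, split?
\end{problem}

In the same paper, they showed that infinite-fold coverings of the line by intervals always split, while infinite-fold coverings of the plane by closed axis-parallel rectangles need not. Kov\'acs and T\'oth~\cite{KT} answered the first question positively for centrally symmetric polygons. Pach and P\'alv\"olgyi~\cite{PP} gave an unsplittable infinite-fold covering of $\R^4$ by translates of a convex set, but their set is unbounded and neither open nor closed, and the example depends on which boundary points it contains. We know of no earlier counterexample that uses translates of a convex body.

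We show that the most familiar convex body is one.

\begin{thm}\label{thm:disk}
There is an infinite-fold covering of the plane by countably many closed unit disks that does not split.
\end{thm}

Two boundary points of a convex body are {\em antipodal} if they lie on distinct parallel supporting lines. Call a plane convex body {\em pinned} if some finite set contains at least one member of each antipodal pair of its extreme points. Polygons, Reuleaux polygons and the half-disk are pinned by their corners. A smooth body is not pinned, because a finite set of boundary points meets only finitely many of its supporting lines. Thus Theorem~\ref{thm:disk} is a special case of the next statement.

\begin{thm}\label{thm:neg}
If a plane convex body is not pinned, then there is an infinite-fold covering of the plane by countably many of its translates that does not split.
\end{thm}

All other plane convex bodies behave as well as possible.

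\begin{thm}\label{thm:pos}
If a plane convex body is pinned, then every infinite-fold covering of any set $X\subseteq\R^2$ by its translates can be partitioned into infinitely many infinite-fold coverings of $X$.
\end{thm}

In higher dimensions, no convex body escapes.

\begin{thm}\label{thm:high}
For every $d\ge3$ and every convex body $C\subset\R^d$, there is an infinite-fold covering of $\R^d$ by countably many translates of $C$ that does not split.
\end{thm}

The construction can be stopped after finitely many steps. This extends the results on balls and polytopes quoted above to all convex bodies.

\begin{thm}\label{thm:finite}
For every $d\ge3$, every convex body $C\subset\R^d$ and every positive integer $m$, there is an $m$-fold covering of $\R^d$ by translates of the interior of $C$ that does not split.
\end{thm}

Only one case of Problem~\ref{prob} remains. Its version for finite multiplicities was settled by Kov\'acs~\cite{K}.

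\begin{thm}\label{thm:square}
There is an infinite-fold covering of the plane by countably many closed axis-parallel squares that does not split.
\end{thm}

So the answer to the second question of Problem~\ref{prob} is positive exactly when $d\le 2$ for translates of the cube, and exactly when $d=1$ for homothets of the cube and for unit balls.

\smallskip

Our counterexamples are built on the idea of \cite{PP}. There, a hypergraph of P\'alv\"olgyi~\cite{P10} is realized near two antipodal points of a disk, by repeatedly placing two much smaller configurations on the two sides of a root. We let this recursion run forever. The points that witness unsplittability then lie in two Cantor sets, and the main task is to cover all other points infinitely often without touching a witness. Some of those other points are limits of witnesses, and this is where we need the bodies to be closed. In three dimensions, we show that a body with no smooth plane section has two boundary points at which the recursion can be run with wedges, as it is for polytopes in \cite{P10}.

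\smallskip

Theorem~\ref{thm:pos} will be proved in {\em dual} form. A point $z$ lies in $C+v$ if and only if $v$ lies in $z-C$, and $-C$ is pinned whenever $C$ is. Therefore, it suffices to prove the following.

\medskip
\noindent{\bf Theorem~\ref{thm:pos}'.} {\em Let $D$ be a pinned plane convex body. Every set $P\subseteq\R^2$ has a partition $P=A\cup B$ such that each translate of $D$ containing infinitely many points of $P$ contains infinitely many points of both $A$ and $B$.}
\medskip

To get infinitely many parts, apply this again to $B$, and so on. Repeated members may be allowed in Theorem~\ref{thm:pos}: the copies of a translate that occurs infinitely often can be distributed separately, and finite repetitions make no difference. Our counterexamples have no repeated members.

The paper is organized as follows. Section~\ref{sec:hyp} introduces the hypergraph and states what we need from a geometric realization of it. We construct a planar realization in Section~\ref{sec:real}, and we complete it to a covering in Section~\ref{sec:ext}. Theorems~\ref{thm:high}, \ref{thm:finite} and~\ref{thm:square} are proved in Section~\ref{sec:high}. Section~\ref{sec:pos}, which is independent of the others, contains the proof of Theorem~\ref{thm:pos}'. Two open problems are stated in Section~\ref{sec:open}.

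\numberwithin{thm}{section}
\section{An infinite non-$2$-colorable hypergraph $\HH$}\label{sec:hyp}

The vertices of $\HH$ are the finite words over $\{0,1\}$, including the empty word. For an infinite word $\xi$ and $i\in\{0,1\}$, let
$$e_i(\xi)=\{w : wi \text{ is a prefix of }\xi\}.$$
This set has one element for each occurrence of the digit $i$ in $\xi$. The edges of $\HH$ are those sets $e_i(\xi)$ that are infinite. This is the limit of the hypergraphs $\HH(k,l)$ of \cite{P10,PP} as $k,l\to\infty$, and it fails to be $2$-colorable for the same reason.

\begin{lem}\label{lem:color}
For every coloring of the finite words with $0$ and $1$, there is an infinite word $\xi$ such that, for $i=0,1$, all elements of $e_i(\xi)$ have color $i$. In particular, $\HH$ has a monochromatic edge.
\end{lem}

\begin{proof}
Let each digit of $\xi$ be the color of the word formed by the preceding digits. At least one digit occurs infinitely often.
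\end{proof}

Let $\K$ be a class of convex bodies in $\R^d$ that is closed under translations.

\begin{defi}\label{def:real}
A {\em realization} of $\HH$ in $\K$ consists of a body $C_w\in\K$ for each finite word $w$, and of distinct points $z_i(\xi)$ depending continuously on $\xi$, such that
$$z_i(\xi)\in\inte C_w\ \text{ if } w\in e_i(\xi),\qquad z_i(\xi)\notin C_w\ \text{ otherwise.}$$
Let $Z$ be the compact set of all points $z_i(\xi)$. The realization is {\em accessible} if the following conditions hold.
\begin{enumerate}
\item[(A1)] Every point outside $Z$ lies in a member of $\K$ that is disjoint from $Z$.
\item[(A2)] If $e_i(\xi)$ is finite, then infinitely many members of $\K$ meet $Z$ exactly in $\{z_i(\xi)\}$.
\item[(A3)] For every $\xi$, some member of $\K$ meets $Z$ exactly in $\{z_0(\xi),z_1(\xi)\}$.
\end{enumerate}
\end{defi}

\begin{lem}\label{lem:cover}
Suppose that $\HH$ has an accessible realization in $\K$. Then
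\begin{enumerate}
\item some countable subfamily of $\K$ is an infinite-fold covering of $\R^d$ that does not split;
\item for every $m$, some $m$-fold covering of $\R^d$ by interiors of members of $\K$ does not split.
\end{enumerate}
\end{lem}

\begin{proof}
A body disjoint from $Z$ stays disjoint from it under small translations. So in (A1) we may assume that the point lies in the interior of the body. By Lindel\"of's theorem, $\R^d\setminus Z$ is covered by the interiors of countably many members of $\K$ that miss $Z$. For each of them, take a sequence of distinct translates that converge to it and miss $Z$. These cover every point outside $Z$ infinitely often. For each of the countably many points $z_i(\xi)$ with $e_i(\xi)$ finite, add an infinite sequence of the bodies given by (A2). Finally, add all the bodies $C_w$, which are distinct because they meet $Z$ in distinct sets.

If $e_i(\xi)$ is infinite, then the selected bodies containing $z_i(\xi)$ are exactly the $C_w$ with $w\in e_i(\xi)$. Hence we have an infinite-fold covering, and by Lemma~\ref{lem:color} it does not split.

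For the second statement, consider the words $u$ of length $2m-1$. For each of them, let $i$ be the digit occurring at least $m$ times in $u$, and take the point $z_i(uiii\ldots)$. Let $Y$ be the finite set of these points. The sets $\inte C_w$, where $w$ has length at most $2m-2$, form an $m$-fold covering of $Y$. This covering does not split, as we see by taking for $u$ the first $2m-1$ digits of the word in Lemma~\ref{lem:color}.

Every point $z\notin Y$ lies in a member of $\K$ that misses $Y$. If $z\notin Z$, use (A1). If $z=z_i(\xi)$ and $e_i(\xi)$ is finite, use (A2). If $z=z_i(\xi)$ and $e_i(\xi)$ is infinite, then $z_{1-i}(\xi)\notin Y$, and we use (A3). By small translations, we get $m$ such members with $z$ in their interiors. Adding these interiors for all $z\notin Y$ completes the covering.
\end{proof}

\section{Geometric realization of $\HH$ in the plane}\label{sec:real}

In this section and the next, $C$ is a plane convex body that is not pinned. The coordinates of a point $p$ are denoted by $x(p)$ and $y(p)$. We first find two boundary points that can play the role of the poles of a disk.

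\begin{lem}\label{lem:poles}
After an affine transformation, $C$ has a lowest point $a$ and a highest point $b$ on the same vertical line such that, near the origin,
$$C-a=\{(x,y): y\ge f(x)\},\qquad b-C=\{(x,y): y\ge g(x)\}.$$
Here $f$ and $g$ are nonnegative convex functions on a neighborhood of $0$. They vanish at $0$, they are positive for $x>0$, and they are $o(x)$ as $x\downarrow0$.
\end{lem}

For the unit disk, $f(x)=g(x)=1-\sqrt{1-x^2}$.

\begin{proof}
Since $C$ is not pinned, we can greedily choose infinitely many pairwise disjoint antipodal pairs $\{a_n,b_n\}$ of extreme points. Let $\nu_n$ and $-\nu_n$ be outer unit normals at $a_n$ and $b_n$. A supporting line contains at most two extreme points, so each vector occurs at most twice among the $\nu_n$. After passing to a subsequence and applying an isometry, we have $\nu_n=(\sin\theta_n,-\cos\theta_n)$, where $\theta_n>0$ and $\theta_n\to0$.

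Let $a$ be the rightmost of the lowest points of $C$, and let $b$ be the leftmost of its highest points. The inequality $\langle a_n-a,\nu_n\rangle\ge0$ gives
$$0\le y(a_n-a)\le x(a_n-a)\tan\theta_n,$$
and the same holds for $b-b_n$. For large $n$, these vectors are nonzero, so they point to the right, and their slopes tend to $0$. This remains true after the horizontal shear that makes $b-a$ vertical. In particular, $C$ then has points on both sides of the line $ab$. The lower boundaries of $C-a$ and $b-C$ are the graphs of the required functions.
\end{proof}

From now on, all vectors called {\em short} lie in a sufficiently small fixed disk about the origin. Within that disk, consider the open sets
\begin{gather*}
\Omega_1=\{(x,y): y>f(x)\},\qquad \Omega_0=-\{(x,y): y>g(x)\},\\
\Omega=\{(x,y): x>0,\ 0<y<\min(f(x),g(x))\}.
\end{gather*}
The set $\Omega_1$ lies in the interior of $C-a$ and misses $C-b$. The set $\Omega_0$ lies in the interior of $C-b$ and misses $C-a$. The sets $\Omega$ and $-\Omega$ miss both. The next claim supplies one step of the recursion.

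\begin{claim}\label{cl:step}
There are arbitrarily short vectors $v^0,v^1$ such that
$$v^0\in\Omega_0,\qquad v^1\in\Omega_1,\qquad v^1-v^0\in\Omega.$$
\end{claim}

\begin{proof}
Fix a small $\rho>0$. For $\mu>0$, let $s$ and $t$ minimize $f(x)-\mu x$ and $g(x)-\mu x$, respectively, on $[0,\rho]$. Both minima are negative. Hence $s,t>0$, $f(s)<\mu s$ and $g(t)<\mu t$, and it follows that $s,t\to0$ as $\mu\to0$. For small $\mu$, we get
$$f(s+t)\ge f(s)+\mu t>f(s)+g(t),$$
and likewise $g(s+t)>f(s)+g(t)$. Take $v^1=(s,f(s)+\eta)$ and $v^0=-(t,g(t)+\eta)$, with $\eta>0$ small.
\end{proof}

Choose such pairs $v_n^0,v_n^1$ for $n=1,2,\ldots$. Let their lengths decrease so fast that each of the three relations for the $n$th pair survives any perturbation of length at most $2\sum_{k>n}(|v_k^0|+|v_k^1|)$. We also take the sum of all their lengths to be sufficiently small in terms of $C$. For a finite word $w=w_1\ldots w_k$ and an infinite word $\xi$, put
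$$p_w=\sum_{n=1}^k v_n^{w_n},\qquad q_\xi=\sum_{n=1}^\infty v_n^{\xi_n}.$$

\begin{lem}\label{lem:real}
The translates $C_w=C+p_w$ and the points $z_1(\xi)=a+q_\xi$, $z_0(\xi)=b+q_\xi$ form a realization of $\HH$ that satisfies {\rm(A3)}.
\end{lem}

\begin{proof}
If $wi$ is a prefix of $\xi$, then $q_\xi-p_w\in\Omega_i$. If $w$ is not a prefix of $\xi$, then looking at the first digit where they differ gives $q_\xi-p_w\in\pm\Omega$. These are the required incidences. In the same way,
\begin{equation}\label{eq:chain}
q_\xi-q_\zeta\in\Omega\quad\text{whenever $\xi$ is lexicographically larger than $\zeta$.}
\end{equation}
So the points are distinct, and $C+q_\xi$ meets $Z$ exactly in $\{z_0(\xi),z_1(\xi)\}$.
\end{proof}

\section{Covering the remaining points -- Proof of Theorem~\ref{thm:neg}}\label{sec:ext}

By Lemma~\ref{lem:cover}, it remains to verify (A1) and (A2).

Let $L$ be the Cantor set of all points $q_\xi$, so that $Z=(a+L)\cup(b+L)$. We order $L$ from left to right. By \eqref{eq:chain}, this is the lexicographic order, and both coordinates increase strictly along $L$. Joining consecutive points of $L$ by segments, we obtain the graph $\Gamma$ of an increasing function on a closed interval.

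The reflection in the origin takes the construction to one of the same kind, with the roles of $a$ and $b$, of $f$ and $g$, and of the two digits interchanged. This is what we mean by {\em symmetry} below.

Let $h=|b-a|$. For a short vector $u$, put $\varphi_u(t)=y(u)+f(t-x(u))$. If $|x(p)|$ is small and $y(p)\le h/2$, then
$$a+p\in C+u\iff y(p)\ge\varphi_u(x(p)).$$
If $p$ is short, then
$$b+p\in C+u\iff y(u)-y(p)\ge g(x(u)-x(p)).$$

\begin{claim}\label{cl:roll}
Suppose that the graph of $\varphi_u$ passes through $q\in L$. If $x(u)\le x(q)$, then all points of $L$ to the right of $q$ lie strictly below this graph. If $x(u)\ge x(q)$, then the same holds for the points of $L$ to the left of $q$.
\end{claim}

\begin{proof}
By \eqref{eq:chain}, the points of $L\setminus\{q\}$ lie strictly below the graph of $\varphi_q$. The function $\varphi_u-\varphi_q$ vanishes at $x(q)$. Since $f$ is convex, this function is nondecreasing in the first case and nonincreasing in the second.
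\end{proof}

\begin{lem}\label{lem:above}
Let $p\notin L$ be a point on $\Gamma$ or vertically above it, with $y(p)\le h/2$. Then there is a short vector $u$ such that $C+u$ contains $a+p$ and misses $Z$.
\end{lem}

\begin{proof}
Let $q<q'$ be consecutive points of $L$. The function
$$t\mapsto f(x(q')-t)-f(x(q)-t)$$
is larger than $y(q')-y(q)$ at $t=x(q)$, by \eqref{eq:chain}, and it is nonpositive at $t=x(q')$. Hence there is a vector $u$ with $x(q)<x(u)<x(q')$ such that the graph of $\varphi_u$ passes through both $q$ and $q'$. Note that $y(u)\le y(q)$.

We check that $C+u$ misses $b+L$. Let $q^*\in L$. If $q^*\ge q'$, then $y(q^*)>y(u)$. If $q^*\le q$, then \eqref{eq:chain} and the strict monotonicity of $g$ to the right of $0$ give
$$g(x(u)-x(q^*))>g(x(q)-x(q^*))\ge y(q)-y(q^*)\ge y(u)-y(q^*).$$
In both cases, $b+q^*\notin C+u$. Moreover, by Claim~\ref{cl:roll}, no point of $L$ lies above the graph of $\varphi_u$. Therefore, if we move $C+u$ upward by a sufficiently small positive amount, it misses $Z$.

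It now suffices to choose $q,q'$ so that $a+p\in\inte(C+u)$. Suppose first that $x(q)<x(p)<x(q')$ for some consecutive pair. As $f$ is not affine on any neighborhood of $0$, the open segment $qq'$ lies strictly above the graph of $\varphi_u$, and so does $p$. Otherwise, $p$ lies strictly above some $q^*\in L$, so $a+p\in\inte(C+q^*)$. There are consecutive pairs converging to $q^*$, and the corresponding vectors $u$ converge to $q^*$ as well. Any pair close enough to $q^*$ will do.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:neg}.]
To prove (A1), consider a point $z=a+p\notin Z$. By symmetry, we may assume that $y(p)\le h/2$. If $p$ is strictly to the left of, to the right of, or lower than all of $L$, then a line strictly separates $z$ from $Z$. In this case, some translate of $C$ contains $z$ and lies entirely on its side of the line. If $p$ is on or above $\Gamma$, use Lemma~\ref{lem:above}.

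In the remaining case, $p$ is short and lies below $\Gamma$. The symmetric form of Lemma~\ref{lem:above} gives a short $u$ such that $C+u$ contains $b+p$ and misses $b+L$. Then $C+u+a-b$ contains $z$ and misses $a+L$. It also misses $b+L$, because its highest points have height $y(a)+y(u)$.

To prove (A2), we may assume by symmetry that $i=1$. Then $\xi$ ends in an infinite string of zeros, so the points of $L$ to the left of $q=q_\xi$ form a compact, possibly empty, set $L^-$. For small $t>0$, let $u=q-(t,f(t))$. The translate $C+u$ contains $a+q$. By Claim~\ref{cl:roll}, it misses $a+q^*$ for all $q^*>q$. Since $y(u)<y(q)$, it misses $b+q^*$ for all $q^*\ge q$. Finally, $C+q$ misses the compact set $(a+L^-)\cup(b+L^-)$, so $C+u$ misses it too if $t$ is small enough. This gives infinitely many translates that meet $Z$ only in $z_1(\xi)$.
\end{proof}

\section{Higher dimensions and squares -- Proofs of Theorems~\ref{thm:high}--\ref{thm:square}}\label{sec:high}

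With one more degree of freedom, we can put the two Cantor sets on parallel straight lines. Let $\ell_i=\{a_i+tv : t\in\R\}$, $i=0,1$, be distinct parallel lines. For a convex body $K$, put $I_i(K)=\{t : a_i+tv\in K\}$.

\begin{lem}\label{lem:lines}
Let $\K$ be a class of convex bodies closed under translations, and suppose that the following hold.
\begin{enumerate}
\item Some $K\in\K$ has $I_0(K)=I_1(K)=\{0\}$.
\item Every point outside $\ell_0\cup\ell_1$ lies in a member of $\K$ that misses both lines.
\item For every $\eps>0$, there is $K\in\K$ whose interior meets both lines, such that $I_i(K)=[\alpha_i,\beta_i]\subset(-\eps,\eps)$, with $\alpha_0<\alpha_1$ and $\beta_0<\beta_1$.
\end{enumerate}
Then $\HH$ has an accessible realization in $\K$.
\end{lem}

\begin{proof}
We recursively define nondegenerate closed intervals $\Delta_w$, starting with $[0,1]$ for the empty word. Given $\Delta_w$, translate a body from condition 3 in direction $v$ to obtain $C_w$ with $I_0(C_w)\cup I_1(C_w)\subset\Delta_w$. For $i=0,1$, choose
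$$\Delta_{wi}\subset(\inte I_i(C_w))\setminus I_{1-i}(C_w),$$
at most half as long as $\Delta_w$. Then $\Delta_{w0}$ lies strictly to the left of $\Delta_{w1}$. Let $t_\xi$ be the common point of the intervals $\Delta_w$ over all prefixes $w$ of $\xi$, and put $z_i(\xi)=a_i+t_\xi v$. We have $t_\xi\in\Delta_w$ only if $w$ is a prefix of $\xi$, so this is a realization.

Translates of the body in condition 1 give (A3), as well as (A1) for points on the two lines. Condition 2 gives (A1) for all other points. If $\xi$ has finitely many ones, then some open interval with right endpoint $t_\xi$ contains no $t_\zeta$. Take a body from condition 3 with $\eps$ small, and translate it so that $\beta_1=t_\xi$. It meets $Z$ only in $z_1(\xi)$. Letting $\eps\to0$, we get infinitely many such bodies. If $\xi$ has finitely many zeros, arrange $\alpha_0=t_\xi$ instead. This proves (A2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:square}.]
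Let $\K$ be the class of axis-parallel squares, and take $a_0=(1,1)$, $a_1=(0,0)$ and $v=(2,-1)$. The unit square gives condition 1 of Lemma~\ref{lem:lines}, and small squares give condition 2. For small $\delta>0$, the square $[2\delta,1+6\delta]\times[-4\delta,1]$ has $I_0=[0,3\delta]$ and $I_1=[\delta,4\delta]$, which gives condition 3. Now apply Lemma~\ref{lem:cover}.
\end{proof}

Let $C\subset\R^3$ be a convex body. We use basic facts about normal and tangent cones, for which see \cite{Sch}. Call a boundary point a {\em ridge point} if its cone of outer normals is $2$-dimensional, and a {\em vertex} if this cone is $3$-dimensional. There are at most countably many vertices, since their normal cones have disjoint interiors. The tangent cone at a ridge point is a wedge bounded by two planes. We call the common line of these planes the {\em axis} of the point.

\begin{lem}\label{lem:ridge}
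Suppose that $C$ has ridge points $a_0,a_1$ whose axes are not parallel, and which do not lie on a common supporting plane. Then $\HH$ has an accessible realization by translates of $C$.
\end{lem}

\begin{proof}
The normal cones at $a_0$ and $a_1$ span distinct planes $\Lambda_0$ and $\Lambda_1$. Choose $u_i\notin\Lambda_{1-i}$ in the relative interior of the normal cone at $a_i$. Then $u_0,u_1$ are linearly independent. Let $v\ne0$ be orthogonal to both. It is not orthogonal to $\Lambda_0$ or to $\Lambda_1$. So we can scale the two generators $n_i,n_i'$ of the normal cone at $a_i$, and also $u_i$, in such a way that
$$\langle n_i,v\rangle=1,\qquad\langle n_i',v\rangle=-1,\qquad u_i=n_i+n_i'.$$
If $v$ is perturbed slightly, we can rescale the generators and redefine $u_i$ by these formulas, and $u_0,u_1$ remain independent.

As there is no common supporting plane, $n_0\neq n_1$ and $n_0'\ne n_1'$. Thus $n_0,n_1$ span a plane, and so do $n_0',n_1'$. These two planes are distinct because $\Lambda_0\ne\Lambda_1$. Their common line does not depend on the scaling, so we may perturb $v$ to make it not orthogonal to that line. Then $n_1-n_0$ and $n_1'-n_0'$ are not parallel, and they form a basis of $v^\perp$.

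We verify the conditions of Lemma~\ref{lem:lines}. The tangent cone of $C-a_i$ at the origin is
$$W_i=\{p:\langle n_i,p\rangle\le0,\ \langle n_i',p\rangle\le0\}.$$
It contains neither $v$ nor $-v$, so $C$ itself satisfies {\bf condition 1}.

Choose $p\in v^\perp$ with $\langle u_0,p\rangle=\langle u_1,p\rangle=-1$. We have $p+tv\in W_i$ if and only if
$$\langle n_i',p\rangle\le t\le-\langle n_i,p\rangle.$$
Both of these intervals have length $1$. They are distinct, since otherwise $p$ would be orthogonal to the above basis of $v^\perp$. After interchanging $a_0$ and $a_1$ if necessary, the interval for $i=0$ starts and ends first. As $\delta\downarrow0$, the interiors of the sets $(C-a_i)/\delta$ increase to $\inte W_i$. Hence the intervals $I_i(C-\delta p)/\delta$ converge to the two intervals above, and the translates $C-\delta p$ give {\bf condition 3}.

For {\bf condition 2}, project orthogonally to $v^\perp$, and denote projections by bars. We must put any point $z\notin\{\bar a_0,\bar a_1\}$ of this plane in a translate of $\bar C$ that misses $\bar a_0$ and $\bar a_1$. If $z$ is not on the segment $\bar a_0\bar a_1$, a separating line shows that this is possible. Suppose that $z$ is on the segment. This segment is a chord of $\bar C$ through its interior, since $a_0$ and $a_1$ share no supporting plane. At its endpoints, $\bar C$ has nonparallel supporting lines, with normals $u_0$ and $u_1$. Moving the line of the chord slightly toward their intersection, we find a strictly shorter parallel chord. Translate $\bar C$ so that this shorter chord contains $z$ and lies in the open segment $\bar a_0\bar a_1$.
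\end{proof}

\begin{lem}\label{lem:dich}
If no plane through the interior of $C$ cuts it in a smooth convex body, then $C$ has two ridge points as in Lemma~\ref{lem:ridge}.
\end{lem}

\begin{proof}
Consider a plane that meets $\inte C$ and contains no vertex. The section has a corner, and its tangent cone there is the intersection of the plane with the tangent cone of $C$. Therefore, the corner is a ridge point whose axis does not lie in the plane. Thus:
\begin{itemize}
\item[$(*)$] In any family of parallel planes meeting $\inte C$, all but countably many contain a ridge point whose axis is not parallel to them.
\end{itemize}

Suppose that the lemma is false. A point of $C$ that shares a supporting plane with a ridge point $c$ lies in one of the two planes bounding the wedge at $c$. So these two planes contain all ridge points whose axes are not parallel to that of $c$. By $(*)$, there are two ridge points with nonparallel axes. It follows that all ridge points lie in at most four faces of $C$, where a face means the intersection with a supporting plane. The convex hull of these faces is $C$, since otherwise a continuum of parallel planes would meet $\inte C$ and miss them, contrary to $(*)$.

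We claim that $C$ has a $2$-dimensional face $F$ containing three ridge points $c_1,c_2,c_3$ whose axes $\lambda_1,\lambda_2,\lambda_3$ lie in the plane of $F$ and have no common point. If $C$ is a polytope, take the midpoints of three sides of a facet. Otherwise, one of our faces, $F$, has infinitely many extreme points. Let $G$ be the union of the others. Each of them meets $F$ in at most a segment, so some arc of the relative boundary of $F$ misses $G$ and contains four extreme points. In each of the three open subarcs between these points, choose a point $c_j$ that is not a vertex of $C$, and let $\lambda_j$ be a supporting line of $F$ at $c_j$ in the plane of $F$. The set $\lambda_j\cap F$ lies in the closure of the $j$th subarc. So the three lines are distinct and have no common point in $F$. They have none outside $F$ either, as only two supporting lines pass through an exterior point.

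To see that $c_j$ is a ridge point, let $\alpha$ be a nonzero affine function that vanishes on $F$ and is nonpositive on $C$. Let $\beta$ be one that vanishes on $\lambda_j$ and is negative on $F\setminus\lambda_j$. At every point of the compact set $G$ where $\alpha=0$, we have $\beta<0$. Thus, for small $\eta>0$, the function $\alpha+\eta\beta$ is nonpositive on $F\cup G$, and hence on $C$. This gives a second supporting plane through $\lambda_j$. So $c_j$ is a ridge point with axis $\lambda_j$, as claimed.

The plane $\Pi$ of $F$ is one of the two planes bounding the wedge at $c_j$. Let $\Pi_j$ be the other. By $(*)$, there are two ridge points at distinct positive distances from $\Pi$ whose axes are not parallel to $\Pi$. Both must lie in $\Pi_1\cap\Pi_2\cap\Pi_3$. The line through them meets $\Pi$ in a common point of $\lambda_1,\lambda_2,\lambda_3$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:high} and~\ref{thm:finite}.]
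Let $E$ be an affine subspace that meets $\inte C$. An accessible realization in $E$ by translates of $C\cap E$ yields one by translates of $C$. Indeed, we can use the same translation vectors, and every point outside $E$ lies in a translate of $C$ that misses $E$. So it is enough to find an accessible realization when $d=3$.

If $C$ has a smooth plane section through its interior, then this section is not pinned, and Sections~\ref{sec:real} and~\ref{sec:ext} provide the realization. Otherwise, Lemmas~\ref{lem:dich} and~\ref{lem:ridge} provide it. Both theorems now follow from Lemma~\ref{lem:cover}.
\end{proof}

\section{Pinned bodies -- Proof of Theorem~\ref{thm:pos}'}\label{sec:pos}

We cut the plane into small cells, as Pach~\cite{P86} does, and we treat the pieces of the boundary of $D$ two at a time, as P\'alv\"olgyi and T\'oth~\cite{PT10} do for polygons. The ordering of translates used below is the one behind the shift-chains of \cite{PP}. Those arguments concern finite point sets. Here the points accumulate, and there may be uncountably many of them.

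For a bounded set $Q\subset\R^2$, let $Q'$ denote its set of accumulation points. A closed set $T$ is {\em $Q$-heavy} if $T\cap Q$ is infinite. Such a set always meets $Q'$. We call it {\em critical} for $Q$ if, in addition, its interior misses $Q'$. A $Q$-heavy set that is not critical is $A$-heavy for every $A\subseteq Q$ with $A'=Q'$.

A sequence $p_0,p_1,\ldots$ of distinct points is {\em tame} for a family $\F$ if there are no $i<j<k$ and $T\in\F$ with $p_j\in T$ and $p_i,p_k\notin T$. Subsequences of tame sequences are tame. Any countable collection of such sequences can be made pairwise disjoint by passing to subsequences: select one unused term at a time, returning to each sequence infinitely often.

\begin{lem}\label{lem:reserve}
Let $\F$ be a family of $Q$-heavy sets, and consider any collection of pairwise disjoint sequences in $Q$ that are tame for $\F$. There are disjoint sets $A_0,B_0\subseteq Q$, each containing infinitely many terms of every one of the sequences, such that each $T\in\F$ is either both $A_0$-heavy and $B_0$-heavy, or $(Q\setminus(A_0\cup B_0))$-heavy.
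\end{lem}

\begin{proof}
Leave out the first term of each sequence, and put the other terms alternately in $A_0$ and $B_0$. If $T$ contains a tail of some sequence, the first alternative holds. Otherwise, by tameness, $T$ meets each sequence in a finite initial segment. If it meets infinitely many sequences, it contains infinitely many of the omitted first terms. If it meets finitely many, then $T\cap(A_0\cup B_0)$ is finite. In both cases, the second alternative holds.
\end{proof}

A {\em cup} is a set $\{(x,y): x\in I,\ y\ge f(x)\}$, where $f$ is a continuous convex function and the {\em base} $I$ is either $\R$ or a nondegenerate compact interval. A {\em cap} is a cup turned upside down.

\begin{claim}\label{cl:cross}
Let $T$ be a cup, let $T^*=T+(s,t)$, and let $p\in T^*\setminus T$, with $x(p)$ in the base of $T$. If $s>0$, then $\inte T^*$ contains all points of $T$ strictly to the right of $p$. If $s<0$, it contains all points of $T$ strictly to the left of $p$. If $s=0$, then $T\subset T^*$, and $\inte T^*$ contains all points of $T$ over the interior of its base.
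\end{claim}

\begin{proof}
Let $s>0$, and let $q\in T$ with $x(q)>x(p)$. Then $x(q)$ lies in the interior of the base of $T^*$. The function $f(x)-f(x-s)-t$ is nondecreasing and positive at $x(p)$, so it is positive at $x(q)$. The case $s<0$ is symmetric. If $s=0$, then $t<0$.
\end{proof}

\begin{lem}\label{lem:ramsey}
Let $\F$ consist of the translates of a cup that are critical for $Q$. Every sequence of distinct points has a subsequence $p_0,p_1,\ldots$ such that either
\begin{enumerate}
\item it is tame for $\F$, or
\item the sequence $x(p_j)$ is strictly monotone, and for each $j\ge2$ there is $T_j\in\F$ containing $p_j$ such that $T_j\cap Q'$ lies in the closed vertical strip between $p_{j-1}$ and $p_{j+1}$.
\end{enumerate}
\end{lem}

\begin{proof}
If infinitely many of the points lie on one vertical line, then a monotone sequence of them is tame. So, up to reflection, we may assume that $x(p_j)$ is strictly increasing. Call a triple $i<j<k$ {\em bad} if some member of $\F$ contains $p_j$ but neither $p_i$ nor $p_k$. By Ramsey's theorem, we may assume that either no triple is bad or all are. In the first case, the sequence is tame.

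In the second case, choose for each $j\ge1$ a set $T_j\in\F$ that contains $p_j$ but neither $p_{j-1}$ nor $p_{j+1}$. Suppose that some $q\in T_j\cap Q'$ lies strictly to the right of $p_{j+1}$. Apply Claim~\ref{cl:cross} to $T=T_j$, $T^*=T_{j+1}$ and $p=p_{j+1}$. Since $p_j\in T\setminus T^*$, we must have $s>0$. Then $q\in\inte T_{j+1}$, which is impossible for a critical set. For $j\ge 2$, the left side is handled in the same way, using $T_{j-1}$.
\end{proof}

We can now deal with a single piece of the boundary.

\begin{lem}\label{lem:one}
Let $W$ be the cup of a Lipschitz convex function on $\R$. Every bounded set $Q$ has a partition $Q=A\cup B$ with $A'=B'=Q'$, such that each $Q$-heavy translate of $W$ is both $A$-heavy and $B$-heavy.
\end{lem}

\begin{proof}
It suffices to ensure $A'=B'=Q'$ and to treat the family $\F$ of critical translates. Each of them meets $Q'$, so none is covered by the interiors of others. In particular, for each $s$, at most one translate $W+(s,t)$ is critical. Denote it by $T_s$, and let $S\subseteq\R$ be the set of those $s$ for which it exists. For $p\in Q$, put $J(p)=\{s\in S: p\in T_s\}$.

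The set $J(p)$ is an interval of the ordered set $S$. Indeed, if $r<s<t$ and $p\in(T_r\cap T_t)\setminus T_s$, then Claim~\ref{cl:cross} gives $T_s\subseteq\inte T_r\cup\inte T_t$. (The points of $T_s$ vertically above $p$ lie in both interiors.)

\smallskip
{\bf Step 1: Translates sharing infinitely many points.} Choose a countable set $S_0\subseteq S$ that meets $[r,s]$ for all $r<s$ in $S$. For example, take a countable dense subset together with all points of $S$ that are isolated from at least one side. Fix $r\in S_0$. The sets $T_r\cap T_s\cap Q$ decrease as $s$ moves away from $r$ in either direction. Every set of reals has a countable cofinal subset. So we can select countably many infinite sets of this form such that each infinite set of this form contains a selected one. Do this for every $r\in S_0$. Then every $T_s$ that shares infinitely many points of $Q$ with another member of $\F$ contains a selected set.

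Each selected set contains a tame sequence. Indeed, its intervals $J(p)$ have a common element $r$, so we can choose a sequence along which both $J(p)\cap(-\infty,r]$ and $J(p)\cap[r,\infty)$ are monotone under inclusion. Record one tame sequence from each selected set.

\smallskip
{\bf Step 2: Accumulation points.} Let $N$ be an open disk with rational center and radius that contains a point $q\in Q'$. Apply Lemma~\ref{lem:ramsey} to a sequence in $Q\cap N$ converging to $q$. If we get a tame subsequence, record it.

Otherwise, we get sets $T_j$ with $p_j\in T_j$ and $q\notin\inte T_j$. Their boundaries are uniformly Lipschitz graphs, so their heights over $x(q)$ tend to $y(q)$. The set $T_j\cap Q'$ lies on the boundary of $T_j$, in a strip that shrinks to the vertical line through $q$. Hence, for large $j$, we have $T_j\cap Q'\subset N$. In this case, $N$ contains all but finitely many points of $T_j\cap Q$.

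\smallskip
{\bf Step 3: The partition.} Make the countably many recorded sequences disjoint, and apply Lemma~\ref{lem:reserve}. Put $A_0$ in $A$ and $B_0$ in $B$. Let $Q_1=Q\setminus(A_0\cup B_0)$, and let $S_1$ be the set of those $s$ for which $T_s$ is not both $A_0$-heavy and $B_0$-heavy. For $s\in S_1$, the set $T_s\cap Q_1$ is infinite, and by Step 1,
\begin{equation}\label{eq:ad}
T_r\cap T_s\cap Q\ \text{ is finite for every } r\in S\setminus\{s\}.
\end{equation}
Write $J_1(p)=J(p)\cap S_1$. Whenever the set $\{p\in Q_1:J_1(p)=\{s\}\}$ is infinite, give infinitely many of its points to each of $A$ and $B$.

Let $Q_2=\{p\in Q_1: |J_1(p)|\ge2\}$. Define the {\em depth} of $p\in Q_2$ as the largest $k$ for which there is a chain
$$J_1(p)\subsetneq J_1(p_1)\subsetneq\dots\subsetneq J_1(p_k),\qquad p_1,\ldots,p_k\in Q_2.$$
The depth is finite by \eqref{eq:ad}. Put the points of even depth in $A$, and those of odd depth in $B$. Distribute all remaining points arbitrarily.

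Suppose that $s\in S_1$ and $T_s\cap Q_2$ is infinite. Choose a sequence of distinct points in this set along which the parts of $J_1(p)$ on the two sides of $s$ are both monotone. By \eqref{eq:ad}, no $r\ne s$ belongs to infinitely many of these intervals. So both parts are nonincreasing, and a subsequence of the intervals is strictly decreasing. Thus $T_s$ contains points of arbitrarily large depth. With a point of depth $k$, it contains the points of a longest chain above it, whose depths are $k-1,\ldots,0$. So $T_s$ contains points of every depth.

We have shown that every member of $\F$ is both $A$-heavy and $B$-heavy. By Step 2, each disk $N$ considered there contains infinitely many points of both parts. Hence $A'=B'=Q'$.
\end{proof}

The next lemma separates the two sides of $D$. It is the only place where we use that $D$ is pinned. Let $D^+$ be the cup of all points in or vertically above $D$, and let $D^-$ be the cap of all points in or vertically below $D$.

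\begin{lem}\label{lem:two}
If $D$ is pinned, then every bounded set $Q$ has a partition $Q=A\cup B$ such that all critical translates of $D^+$ are $A$-heavy and all critical translates of $D^-$ are $B$-heavy.
\end{lem}

\begin{proof}
Let $V$ be a finite set of extreme points that meets every antipodal pair of extreme points of $D$. We {\em mark} the points of $V$, a leftmost point and a rightmost point of $D$. In addition, whenever a supporting line meets $D$ in a nondegenerate segment with both endpoints in $V$, we mark the extreme points on the opposite supporting line. Finitely many points are marked. Of any two opposite faces of $D$, one has all its extreme points in $V$. Consequently:
\begin{itemize}
\item[$(**)$] Of any two opposite faces of $D$, either one is a single marked point, or both are segments with marked endpoints.
\end{itemize}
The marked points of a translate of $D^\pm$ are the translates of these points.

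Let $\F^\pm$ be the family of critical translates of $D^\pm$, and let $\F=\F^+\cup\F^-$. Partition the $x$-axis into {\em slots}: the single points of the compact set $x(Q')$, and the components of its complement, which we call {\em gaps}. For a slot $\Delta$, let $Q_\Delta=\{p\in Q:x(p)\in\Delta\}$.

\smallskip
{\bf Step 1: Infinitely many points over one slot.} We claim that the infinite sets $T\cap Q_\Delta$, $T\in\F^+$, form at most four chains, each depending monotonically on a real parameter. This is clear if $\Delta$ is a point. If $\Delta$ is a gap, then $T\cap Q_\Delta$ accumulates at a point of $Q'$ over an endpoint of $\Delta$, say the left endpoint $x_0$. The cups whose bases begin at $x_0$ are vertical translates of each other, and they give one chain. In any other such cup, $x_0$ is interior to the base. Since the cup is critical, its boundary passes through the highest point of $Q'$ over $x_0$. By convexity, the parts of these cups to the right of $x_0$ increase with their horizontal shifts, and they give a second chain. The right endpoint gives two more. The same holds for $\F^-$.

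Thus we can select countably many infinite subsets of $Q_\Delta$ so that every $Q_\Delta$-heavy member of $\F$ contains one of them. The second alternative of Lemma~\ref{lem:ramsey} cannot occur within one slot, because $T_j\cap Q'\neq\emptyset$. Applying that lemma to $\F^+$ and then, upside down, to $\F^-$, we find in each selected set a sequence that is tame for $\F$. Make these sequences disjoint, separately in each slot, and apply Lemma~\ref{lem:reserve} to all of them. Put $A_0$ in $A$ and $B_0$ in $B$, and let $Q_1=Q\setminus(A_0\cup B_0)$. Each member of $\F$ that is not yet heavy for both parts is $Q_1$-heavy and has only finitely many points of $Q$ over each slot.

\smallskip
{\bf Step 2: Points claimed from both sides.} Say that $T\in\F$ {\em claims} a point $p\in T\cap Q_1$ if no marked point of $T$ lies over the closure of the slot of $p$. This closure then lies in the interior of the base of $T$. The definition excludes only finitely many slots for each $T$, so every member left over from Step 1 claims infinitely many points. Put the points claimed only by cups in $A$, and those claimed only by caps in $B$. Distribute the unclaimed points of $Q_1$ arbitrarily. Let $Y$ be the set of points claimed by both a cup and a cap.

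Let $p\in Y$ lie over the slot $\Delta$, and take any cup $\{y\ge\varphi(x)\}$ and any cap $\{y\le\psi(x)\}$ that claim $p$. As they are critical, every $q\in Q'$ over an endpoint of $\Delta$ satisfies
$$\psi(x(q))\le y(q)\le\varphi(x(q)).$$
On the other hand, $\varphi(x(p))\le y(p)\le\psi(x(p))$. We show that $\varphi=\psi$ on the closure of $\Delta$, and that this function is affine there. If $\Delta$ is a point, this is immediate. If $\Delta$ is a gap, then the convex function $\varphi-\psi$ attains its minimum on the closure of $\Delta$ at some point of $\Delta$. Over that point, the cup and the cap have parallel supporting lines. Neither has a marked point over $\Delta$. By $(**)$, both boundaries are therefore parallel segments over all of $\Delta$. So $\varphi-\psi$ is constant there, and the above inequalities show that it is $0$.

It follows that there is exactly one point of $Q'$ over each endpoint of $\Delta$, that $p$ lies on the (possibly degenerate) segment joining these points, and that every set claiming $p$ contains them. In particular, the points of $Y$ have distinct $x$-coordinates.

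\smallskip
{\bf Step 3: Dividing $Y$.} Let $p_1,p_2,p_3\in Y$ with $x(p_1)<x(p_2)<x(p_3)$, and suppose that a cup $T$ claims $p_1$ and $p_3$. We show that $p_2\in T$. By Step 2, $T$ contains points of $Q'$ over the interior of its base, both to the left and to the right of $p_2$. Some $T^*\in\F^+$ contains $p_2$. If $p_2\notin T$, then by Claim~\ref{cl:cross} one of these points of $Q'$ lies in $\inte T^*$, a contradiction. The same argument applies to caps.

Therefore, a set that claims infinitely many points of $Y$ contains all points of $Y$ over some bounded interval, and there are infinitely many of those. Apply Lemma~\ref{lem:one} to the projection of $Y$ on the $x$-axis and to the cup $\{y\ge|x|\}$. We obtain a partition of $Y$ in which both parts have infinitely many points over each such interval. Give one part to $A$ and the other to $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pos}'.]
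Let $c,c^*$ be boundary points of $D$. If $c\ne c^*$, choose coordinates in which $c^*-c$ points vertically upward. The upper and lower boundary functions of $D$ are continuous, so $D$ agrees with $D^+$ near $c$ and with $D^-$ near $c^*$. If $c=c^*$, let the upward direction point from $c$ to an interior point of $D$. Then $D$ agrees near $c$ with the cup of a Lipschitz convex function on $\R$.

Let $U(c)$ denote the open disk of radius $2\delta$ about $c$. By compactness, we can choose $\delta>0$ so that any two boundary points $c,c^*$ satisfy one of the following in suitable coordinates, and so that (a) holds when $c=c^*$.
\begin{enumerate}
\item[(a)] $D$ agrees with one cup as in Lemma~\ref{lem:one} on $U(c)\cup U(c^*)$.
\item[(b)] $D$ agrees with $D^+$ on $U(c)$ and with $D^-$ on $U(c^*)$.
\end{enumerate}
Fix boundary points $c_1,\ldots,c_n$ such that every boundary point is within distance $\delta$ of one of them.

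Cut the plane into grid cells of diameter $\delta/2$. A translate of $D$ meets only finitely many cells, so we can treat the cells separately and assume that $P$ lies in one of them. If $D+v$ is critical for $P$, then its boundary meets $P'$. So the closure of $P$ lies in $U(c_i)+v$ for some $i$, and we say that this translate has {\em type} $i$. In a neighborhood of the closure of $P$, it agrees with the corresponding translate of the cup or cap in (a) or (b). If it is $Q$-heavy for some $Q\subseteq P$, then that translate of the cup or cap is critical for $Q$.

By Lemmas~\ref{lem:one} and~\ref{lem:two}, for every $i<j$, each set $Q\subseteq P$ has a partition into two parts with the following property. The $Q$-heavy translates of type $i$ are heavy for the first part, and those of type $j$ are heavy for the second. Start with $P_1=\dots=P_n=P$. For each pair $i<j$ in turn, partition $Q=P_i\cap P_j$ in this way. Delete the second part from $P_i$ and the first part from $P_j$. Throughout this process, all translates of type $i$ remain $P_i$-heavy. At the end, $P_1,\ldots,P_n$ form a partition of $P$.

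Finally, apply Lemma~\ref{lem:one} to each $P_i$, with the cup given by (a) for $c=c^*=c_i$, to get $P_i=A_i\cup B_i$. Let $A=\bigcup A_i$ and $B=\bigcup B_i$. Every translate that is critical for $P$ is heavy for both. Since $A'=B'=\bigcup P_i'=P'$, so is every other $P$-heavy translate.
\end{proof}

\section{Open problems and concluding remarks}\label{sec:open}

Theorems~\ref{thm:neg}, \ref{thm:pos} and~\ref{thm:high} also decide the case of a compact convex set with empty interior. Its translates lie in parallel affine subspaces, which can be treated separately, so the answer is the same as in its affine hull.

For homothets, the classification is not complete. Theorem~\ref{thm:square} shows that a pinned body can have an unsplittable infinite-fold covering by homothets. For triangles, the corresponding question about finite families has a positive answer, by a theorem of Keszegh and P\'alv\"olgyi~\cite{KP}.

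\begin{problem}
Is it true that all infinite-fold coverings of the plane by homothets of a convex body $C$ split if and only if $C$ is a triangle?
\end{problem}

Dam\'asdi and P\'alv\"olgyi~\cite{DP} proved that any finite family of unit disks can be colored with three colors so that each point covered sufficiently often lies in disks of two different colors. By Theorem~\ref{thm:disk}, two colors do not suffice even at infinite multiplicity.

\begin{problem}
Can every family of closed unit disks be colored with three colors so that each point lying in infinitely many of them lies in disks of two different colors?
\end{problem}

\end{document}
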